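\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\kl{\mathrm{kl}}
\allowdisplaybreaks

\begin{document}
\title{The Indirect Cost of Information at High Stakes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker buys experiments sequentially. Their direct cost is independent of her prior, and evidence has a positive price. Known impossibility theorems say that, beyond two states, a regular technology of this kind cannot generate a uniformly posterior separable indirect cost. We show that at high stakes it nevertheless generates the behavior of one. For every smooth and nondegenerate direct cost, and for almost every finite menu of experiments, optimal choice is asymptotically that of a \emph{Total Information} cost. The probability of each mistake is inversely proportional to the loss it causes, and the constants solve a static linear program. In particular, sequential optimization turns the log-likelihood ratio cost into Total Information with the same coefficients.
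\end{abstract}

\section{Introduction}

Models of rational inattention usually take the cost of information to be uniformly posterior separable: it is the expected increase in a convex function of beliefs. Physical costs, such as those of tests and surveys, have a different property. They depend on the experiment and not on the beliefs of the person who runs it. \citet{zhong} proposed to connect the two through the \emph{indirect cost} of information, the least expected cost of producing an experiment by sequential learning. Under regularity conditions, however, \citet{zhong} and \citet{bz} found that a prior independent direct cost yields a uniformly posterior separable indirect cost only in one case, which has two states.

Two questions remain. Does sequential learning at a physical cost make sharp predictions that hold across technologies? If so, does some tractable reduced-form cost deliver them? We answer both questions affirmatively for decisions with high stakes.

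Our first main result concerns flexible technologies. Suppose for now that each state $i$ has its own best action $a(i)$, and that taking action $a$ in state $j$ loses $\lambda\ell(a,j)$. Theorem~\ref{thm:smooth} shows that, under any smooth and nondegenerate direct cost, optimal choice at prior $\mu$ satisfies
\begin{equation}\label{eq:intro}
P_\lambda(a(i)\mid j)=\frac{\mu_i}{\mu_j}\cdot\frac{\gamma_{ij}}{\lambda\,\ell(a(i),j)}+o(1/\lambda)
\qquad (i\ne j,\ \lambda\to\infty).
\end{equation}
The direct cost is an infinite-dimensional object, but it enters only through the numbers $\gamma_{ij}$. They are prices of evidence for $i$ against $j$, and they can be computed without solving a dynamic problem. The number of states is arbitrary, and the cost need not be convex, separable or Blackwell monotone. Our second main result, Theorem~\ref{thm:menu}, establishes the same law at the opposite extreme, for almost every finite menu of experiments.

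Equation~\eqref{eq:intro} is also the prediction of the Total Information cost of \citet{bz}, which is uniformly posterior separable. Thus this one family describes the high-stakes behavior of all these technologies, and each member with positive coefficients arises from one of them. Mutual information does not arise.

\subsection{Related Literature}

The framework is that of \citet{zhong} and \citet{bz}. The exact two-state foundation is due to \citet{ms}, and \citet{dmr} analyze the conflict between prior independence and posterior-based costs. \citet{pst} axiomatize the log-likelihood ratio (LLR) cost, which is prior independent. \citet{bz} show that it does not survive sequential optimization, and they characterize Total Information by axioms. We determine the high-stakes behavior of the indirect LLR cost, and we obtain Total Information as a limit without imposing those axioms.

The linear program for $\gamma$ is the dual of the design problem of \citet{chernoff}, who found the leading term of the optimal risk; see also \citet{ks}. \citet{ll} recently computed the large-scale cost of producing experiments from a single source, a weighted sum of maxima of Kullback--Leibler divergences. Such leading-order results do not determine \eqref{eq:intro}. The risk is of order $\log\lambda$, and multiplying the error probabilities by constants changes it by only a bounded amount.

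Finer results are known for fixed sets of experiments. \citet{lorden77} attains the optimal risk up to a vanishing error with one experiment. \citet{keener} studies the choice among experiments with two states, and \citet{lalley} study it with several states. Theorem~\ref{thm:menu} belongs to this line of work. Its proof borrows from \citet{lalley} the reduction to a controlled random walk and the idea of steering that walk along a ray. Theorem~\ref{thm:smooth} has, to our knowledge, no counterpart there. It is proved by a variational argument that requires neither an expansion of the risk beyond its leading term nor a description of the optimal strategy.

\medskip
Section~\ref{sec:model} sets up the model, Section~\ref{sec:char} states the two theorems, and Section~\ref{sec:impl} draws their implications. Proofs not given in the text are in the appendix.

\section{Model}\label{sec:model}

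\subsection{Direct and indirect costs}

The state space $X$ is finite and the prior $\mu$ has full support. An \emph{experiment} $\sigma$ consists of a finite signal set and a distribution $\sigma_x$ on it, called a row, for each state $x$. A \emph{direct cost} is a map $C$ from experiments to $[0,\infty]$ that vanishes on uninformative experiments. It does not depend on the prior. Write
\[
D(p\|p')=\sum_s p(s)\log\frac{p(s)}{p'(s)},\qquad H(p,p')=1-\sum_s\sqrt{p(s)p'(s)},
\]
and let $D_{ij}(\sigma)=D(\sigma_i\|\sigma_j)$ and $H_{ij}(\sigma)=H(\sigma_i,\sigma_j)$. Recall that $H\le\min(1,D)$. We maintain the following assumption.

\begin{ass}\label{ass:1}
(a) There is $K_0<\infty$ such that $D_{ij}\le K_0C$ for all $i\neq j$.
(b) Some experiment $\sigma^*$ has finite cost and pairwise distinct rows.
\end{ass}

Part (a) says that evidence has a positive price, and part (b) says that the state can be learned. By (a), the rows of a finite-cost experiment have a common support, which we take to be its signal set.

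A \emph{strategy} assigns to each signal history either a finite-cost experiment or an action in a finite set $A$. It must stop almost surely in every state. Uninformative experiments provide free randomization. A strategy generates a \emph{choice rule} $P(a\mid x)$. The \emph{indirect cost} $\phi(C)(P,\mu)$ is the infimum of the expected total direct cost over the strategies that generate $P$.

Losses are $\lambda\ell(a,x)\ge0$, where $\lambda$ measures the stakes. In each state $x$ exactly one action $a(x)$ has zero loss, and $a(\cdot)$ is not constant. An action may be best in several states or in none. The decision maker solves
\begin{equation}\label{eq:V}
V_\lambda(\mu)=\inf_P\Big\{\phi(C)(P,\mu)+\lambda\sum_{a,x}\mu_x\ell(a,x)P(a\mid x)\Big\}.
\end{equation}
Truncation shows that $V_\lambda$ is unchanged if horizons must be bounded, as in \citet{zhong}. A family $(P_\lambda)$ is \emph{nearly optimal} if it attains \eqref{eq:V} up to an additive error that vanishes as $\lambda\to\infty$. This includes exact optimizers whenever they exist.

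\subsection{The prices of evidence}

Let $J_i=\{j:a(j)\neq a(i)\}$. For each $i$, fix a solution $(\gamma_{ij})_{j\in J_i}$ of
\begin{equation}\label{eq:LP}
\max_{\gamma_{ij}\ge0}\ \sum_{j\in J_i}\gamma_{ij}
\quad\text{subject to}\quad
\sum_{j\in J_i}\gamma_{ij}D_{ij}(\sigma)\le C(\sigma)\ \text{ whenever }C(\sigma)<\infty,
\end{equation}
and put $\gamma_{ij}=0$ for $j\notin J_i$. The feasible set is compact by Assumption~\ref{ass:1}(b). The program involves neither the prior nor the sizes of the losses. The \emph{waste} of a finite-cost experiment in state $i$ is
\[
\Delta_i(\sigma)=C(\sigma)-\sum_j\gamma_{ij}D_{ij}(\sigma)\ge0 .
\]
For $a\neq a(j)$, let
\[
m_\lambda(a,j)=\lambda\mu_j\ell(a,j)P_\lambda(a\mid j),\qquad G(a,j)=\sum_{i:\,a(i)=a}\mu_i\gamma_{ij}.
\]

\begin{defi}
A family $(P_\lambda)$ obeys the \textbf{inverse-loss law} with prices $\gamma$ if $m_\lambda(a,j)\to G(a,j)$ for every state $j$ and every $a\ne a(j)$.
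\end{defi}

When each state has its own best action, this is \eqref{eq:intro}.

\subsection{Regularity conditions}

Fix an experiment $\sigma$, a state $j$ and a function $f$ on the signals. The \emph{tilt} $\sigma[tf]$ leaves the other rows unchanged and replaces $\sigma_j$ by
\[
\sigma_j\,e^{-tf-\kappa(t)},\qquad \kappa(t)=\log\sum_s\sigma_j(s)e^{-tf(s)}.
\]
For $M\in[1,\infty]$, call $f$ an \emph{$M$-direction} if there is a mixture $\bar\sigma$ of the other rows such that, with $z=\log(\bar\sigma/\sigma_j)$,
\[
|f|\le\min(z,M)\ \text{ where }z\ge0,\qquad |f|\le\min(|z|,1)\ \text{ where }z<0 .
\]
Thus the tilt is small relative to the evidence that the experiment already carries.

\begin{defi}\label{def:smooth}
$C$ is \textbf{smooth} if for each $\epsilon>0$ there are $M\in[1,\infty]$ and $\bar t>0$ such that, for every finite-cost $\sigma$ and all $i\ne j$:
\begin{enumerate}
\item[(a)] $\sum_s\sigma_i(s)\big(\log\frac{\sigma_i(s)}{\sigma_j(s)}-M\big)^+\le\epsilon C(\sigma)$;
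\item[(b)] for each $M$-direction $f$ at $(\sigma,j)$ there is $b\in\R$ with
\[
C(\sigma[tf])\le C(\sigma)+bt+\epsilon|t|C(\sigma)\qquad\text{for all }|t|\le\bar t.
\]
\end{enumerate}
A smooth cost is \textbf{steep} if $M$ can always be taken finite.
\end{defi}

Part (b) uniformly excludes convex kinks. Part (a) is vacuous if $M=\infty$. Otherwise it says that extreme signals, which need then only be tilted by a bounded amount, are an expensive source of evidence.

\begin{defi}\label{def:nondeg}
$C$ is \textbf{nondegenerate} in the given decision problem if there is $\theta>0$ such that
\[
\Delta_i(\sigma)+\Delta_k(\sigma)+H_{ik}(\sigma)\ge\theta C(\sigma)
\]
for every finite-cost $\sigma$ and all $i,k$ with $a(i)\ne a(k)$.
\end{defi}

In words, if two states call for different actions, an experiment that wastes almost nothing in either must help to tell them apart.

\section{Characterization}\label{sec:char}

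\subsection{Smooth technologies}

\begin{thm}\label{thm:smooth}
Let $C$ be smooth and let $(P_\lambda)$ be nearly optimal.
\begin{enumerate}
\item[(i)] If $C$ is nondegenerate, then $(P_\lambda)$ obeys the inverse-loss law with the prices \eqref{eq:LP}.
\item[(ii)] If $C$ is steep, nondegenerate or not, then $\sum_{a\ne a(j)}m_\lambda(a,j)\to\sum_i\mu_i\gamma_{ij}$ for every $j$. In particular, the law holds in every problem with two actions.
\end{enumerate}
\end{thm}

The idea is as follows. In state $i$, a nearly optimal strategy collects about $\log\lambda$ units of log-likelihood evidence against each state $j$ with $\gamma_{ij}>0$, and it wastes a vanishing fraction of what it spends. Whenever $i$ is very likely, sharpen the evidence against $j$ by the factor $1+h/\log\lambda$. With a suitable tilt, the total evidence rises by an almost \emph{deterministic} amount $h$, whether it arrives in many small steps or in one jump. The mistake ``$a(i)$ in state $j$'' then becomes less likely by the factor $e^{-h}$. Waste is smooth and close to its minimum, so it hardly changes, and the extra expected cost is $\mu_i\gamma_{ij}h$. The law is the first-order condition at $h=0$.

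The next result verifies the hypotheses for familiar costs. For $r\in(0,\infty)^X$, let $|r|=\max_xr_x$, $\omega(r)=\log(\max_x r_x/\min_x r_x)$ and $\partial_j=r_j\,\partial/\partial r_j$. In both parts below, the cost is infinite unless the rows have a common support.

\begin{prop}\label{prop:examples}
\begin{enumerate}
\item[(i)] The LLR cost $\sum_{i\ne j}\beta_{ij}D_{ij}$, with all $\beta_{ij}>0$, satisfies Assumption~\ref{ass:1} and is smooth. In every decision problem it is nondegenerate, and $\gamma_{ij}=\beta_{ij}$ for $j\in J_i$.
\item[(ii)] Let $C(\sigma)=\sum_s\psi\big((\sigma_x(s))_{x\in X}\big)$, where $\psi$ is $C^2$ and homogeneous of degree one, and $\psi(\one)=0$. Suppose that, for some $c,K>0$ and all $j$,
\[
\psi\ge c|r|\min(\omega,\omega^2),\qquad
|\partial_j\psi|+|\partial_j^2\psi|\le K(\psi+|r|),\qquad
\lim_{\omega\to\infty}\frac{\psi}{|r|\omega}=\infty .
\]
Then $C$ satisfies Assumption~\ref{ass:1} and is smooth and steep. It is nondegenerate in every decision problem if $|X|\le3$, or if $\partial^2\psi/\partial r_x\partial r_y<0$ for all $x\ne y$.
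\end{enumerate}
\end{prop}

For example, every positively weighted sum over all pairs of states of $\chi^2$ divergences, or of power divergences of an order above one, satisfies (ii) and has negative cross derivatives.

\subsection{Finite menus}

A \emph{finite menu} offers experiments $\pi^1,\dots,\pi^N$ at prices $c_1,\dots,c_N>0$. Every other informative experiment has infinite cost. Fix $N$ and the signal sets, each with at least two elements.

\begin{thm}\label{thm:menu}
For Lebesgue-almost every $(\pi^1,\dots,\pi^N)$, the following holds for all prices, priors and decision problems. Program \eqref{eq:LP} has a unique solution, and every nearly optimal family obeys the inverse-loss law. Moreover,
\begin{equation}\label{eq:expansion}
V_\lambda(\mu)=\sum_i\sum_{j\in J_i}\mu_i\gamma_{ij}\log\big(\lambda\ell(a(i),j)\big)+V^\circ(\mu)+o(1),
\end{equation}
where $V^\circ$ depends on the decision problem only through the sets $J_i$.
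\end{thm}

\begin{remark}
Some menus must be excluded. Take a symmetric two-state problem and one symmetric binary signal with likelihood ratio $\rho>1$. It is optimal to stop when one signal leads by some integer $k(\lambda)$. The error probability is then $1/(1+\rho^{k(\lambda)})$, and $\lambda$ times this cannot converge to a positive limit. The same example shows that smoothness cannot simply be deleted from Theorem~\ref{thm:smooth}(i). We do not know whether nondegeneracy can be.
\end{remark}

\section{Implications}\label{sec:impl}

\subsection{Total Information}

The Total Information cost with coefficients $\gamma\ge0$ is
\[
C^\gamma_{\mathrm{TI}}(\sigma,\mu)=\sum_{i\ne j}\mu_i\gamma_{ij}D_{ij}(\sigma).
\]
It is uniformly posterior separable, with potential $\sum_{i\ne j}\gamma_{ij}q_i\log(q_i/q_j)$ \citep{bz}.

\begin{prop}\label{prop:TI}
Replace $\phi(C)$ in \eqref{eq:V} by $C^\gamma_{\mathrm{TI}}$, for any $\gamma\ge0$. Then every nearly optimal family obeys the inverse-loss law with prices $\gamma$.
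\end{prop}

\begin{proof}
Define
\[
\Phi(m)=\sum_j\sum_{a\ne a(j)}\Big[m(a,j)+G(a,j)\log\frac{\lambda\mu_j\ell(a,j)}{m(a,j)}\Big].
\]
The choice rule with $m=G+1/\lambda$ has objective value $\inf\Phi+o(1)=O(\log\lambda)$. A nearly optimal rule therefore errs with probability $O(\lambda^{-1}\log\lambda)$, and its rows have vanishing entropy. Since $D_{ij}(P)$ is at least $-P(a(i)\mid i)\log P(a(i)\mid j)$ minus the entropy of row $i$, its objective value is at least $(1-O(\lambda^{-1}\log\lambda))\Phi(m_\lambda)-o(1)$. Hence $\Phi(m_\lambda)\le\inf\Phi+o(1)$. The convex function $m-G\log m$ has the unique minimizer $m=G$, so $m_\lambda\to G$.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:smooth}(i) or Theorem~\ref{thm:menu}, nearly optimal choice rules under $\phi(C)$ and under $C^\gamma_{\mathrm{TI}}$ differ by $o(1/\lambda)$, at every prior. If $C$ is the LLR cost with positive coefficients $\beta$, the single cost $C^\beta_{\mathrm{TI}}$ has this property in all decision problems.
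\end{cor}

Every Total Information cost with positive coefficients thus has a prior independent foundation at high stakes, for any number of states.

\subsection{Mutual information and testable predictions}

The inverse-loss law can be tested without knowing the technology. To order $1/\lambda$, doubling the loss from a mistake halves its probability and leaves the other mistakes unchanged. If action $a$ is best only in state $i$, then
\[
\lambda\,\PP(\text{state }j\mid\text{action }a)\to\gamma_{ij}/\ell(a,j)\qquad(j\ne i),
\]
whatever the prior. Invariance of revealed posteriors to the prior is the behavioral signature of uniform posterior separability \citep{cdl}. Here it emerges from a physical cost.

Under mutual information, the logit formula of \citet{mm} makes mistakes exponentially rare in $\lambda$, so the expected loss from mistakes vanishes. Under either part of Theorem~\ref{thm:smooth}, and under Theorem~\ref{thm:menu}, that loss converges to $\sum_{i,j}\mu_i\gamma_{ij}\ge1/K_0>0$.

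\subsection{The role of sequential learning}

Consider a symmetric two-state problem with the symmetrized power divergence of order $p>1$ as the direct cost. A single experiment with error probability $e$ costs on the order of $e^{1-p}$. A decision maker limited to one experiment therefore errs with probability of order $\lambda^{-1/p}$, and even the exponent depends on the technology. With sequential learning, \eqref{eq:intro} holds for every $p$.

\section{Summary}

Sequential optimization of a physical cost rarely produces a uniformly posterior separable cost exactly. At high stakes, smooth nondegenerate technologies and almost all finite menus produce the behavior of one such cost, Total Information, with coefficients given by a static program. The results are asymptotic, and they concern finite state spaces and technologies under which evidence has a positive price.

\appendix
\section{Proofs in Section~\ref{sec:char}}

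Let $L=\log\lambda$ be large. The letter $K$ denotes finite constants that may change from line to line. They depend only on $C$, $\ell$ and $\mu$. For a strategy, $\sigma^n$ is the experiment at step $n$, $q_n$ is the posterior before that step, $\tau$ is the stopping time, $\hat a$ is the action, and $T=\sum_nC(\sigma^n)$. Sums over $n$ run over $n<\tau$. The \emph{risk} is expected cost plus expected loss. We write $\E$ for expectation under the prior, $\E_i$ given state $i$, and $\E_I$ given that the state lies in $I$.

We use one identity repeatedly. Let $I,I'\subset X$ be disjoint and nonempty, and let $H_n$ be the value of $H$ at the predictive distributions of the next signal given $I$ and given $I'$. By Bayes' rule, step $n$ multiplies $\sqrt{q_n(I)q_n(I')}$ by $1-H_n$ in conditional expectation. Telescoping gives
\begin{equation}\label{eq:hell}
\E\sum_n\sqrt{q_n(I)q_n(I')}\,H_n\le1 .
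\end{equation}

\subsection{Key lemmas}

The first three lemmas adapt arguments of \citet{chernoff}, \citet{ks} and \citet{lorden67} to an arbitrary direct cost. Let $R(q)=\lambda\min_a\sum_xq(x)\ell(a,x)$. The \emph{default strategy} repeats $\sigma^*$ until $R(q_n)\le1$, and then takes the best action.

\begin{lem}\label{lem:default}
There is a constant $K_1$ such that, from every full-support belief $q$, the default strategy has risk at most $U(q)=K_1(1+\log^+R(q))$. In particular, $\sup_qU(q)=O(L)$.
\end{lem}

\begin{proof}
For some $\rho<1$ we have $\E_i\sqrt{q_n(j)/q_n(i)}\le\rho^n\sqrt{q(j)/q(i)}$ for all $i\neq j$. Also $R(q_n)\le K\lambda q_n(J_i)/q_n(i)$. Markov's inequality gives $\PP_i(\tau>n)\le K\rho^n\sqrt{\lambda q(J_i)/q(i)}$, so
\[
\E_i\tau\le K\big(1+\log^+(\lambda q(J_i))-\log q(i)\big).
\]
Let $a$ attain $R(q)$ and let $u=q\{x:a(x)\ne a\}$, so that $\lambda u\le KR(q)$. If $a(i)=a$, then $q(J_i)=u$. The other states have total weight $u$, and $u\log\lambda\le\log^+(\lambda u)+1$. Averaging over $i$ proves the bound, since $-\sum_iq(i)\log q(i)\le\log|X|$ and the terminal loss is at most one.
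\end{proof}

\begin{lem}\label{lem:first}
$V_\lambda(\mu)\le L\sum_{i,j}\mu_i\gamma_{ij}+o(L)$.
\end{lem}

\begin{proof}
Fix $i$. For $y\in\R^{J_i}$, let $F(y)$ be the infimum of $\sum_k\alpha_kC(\pi^k)$ over finite lists of finite-cost experiments and weights $\alpha_k\ge0$ with $\sum_k\alpha_kD_{ij}(\pi^k)\ge y_j$ for all $j\in J_i$. The function $F$ is finite, sublinear and nondecreasing. Any subgradient at $\one$ is feasible in \eqref{eq:LP}, and its coordinates sum to $F(\one)$. So for each $\epsilon>0$ there is a list with
\[
\sum_k\alpha_kD_{ij}(\pi^k)>1\quad(j\in J_i),\qquad\sum_k\alpha_kC(\pi^k)\le\sum_j\gamma_{ij}+\epsilon .
\]
Run $\sigma^*$ for $\lceil\sqrt L\rceil$ steps. Take the list for the most likely state and run each $\pi^k$ in it $\lceil\alpha_kL\rceil$ times. Then use the default strategy. By the law of large numbers, with probability tending to one the guess is correct and $R\le1$ at the end of the second stage. The default stage therefore has expected risk $o(L)$.
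\end{proof}

Let $Y_j=-\log q_\tau(j)$ and $R_j=\lambda q_\tau(j)\ell(\hat a,j)$, so that $m_\lambda(a,j)=\E[R_j;\hat a=a]$.

\begin{lem}\label{lem:regular}
Given nearly optimal $(P_\lambda)$, there are strategies with risk $V_\lambda+o(1)$ whose values of $m_\lambda$ differ from those of $P_\lambda$ by $o(1)$, and which satisfy:
\begin{enumerate}
\item[(a)] $\E T^2=O(L^2)$;
\item[(b)] $\sum_jR_j\le K$ always, and hence $\PP_i(\hat a\ne a(i))\le K/\lambda$;
\item[(c)] $\E_i\sum_n\Delta_i(\sigma^n)=o(L)$ for every $i$;
\item[(d)] $Y_j/L\to1$ in $\PP_i$-probability whenever $\gamma_{ij}>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a strategy that generates $P_\lambda$ with risk at most $V_\lambda+\delta$, where $\delta\to0$. At each history, terminal or not, let $r$ be the conditional expectation of the remaining cost plus the loss. Switch to the default strategy the first time that $r>2U(q_n)$. This lowers the risk by at least $\frac12\E[r;\text{switch}]$, so $\E[r;\text{switch}]\le2\delta$. Each $m_\lambda(a,j)$ thus changes by at most $2\delta$.

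The new strategy has $r\le2U(q_n)=O(L)$ at every history. Since $T^2\le2\sum_nC(\sigma^n)\sum_{k\ge n}C(\sigma^k)$, conditioning on the history at step $n$ gives (a). At a terminal history, $r=\sum_jR_j\ge R(q_\tau)$. So $r\le2K_1(1+\log^+r)$, which gives (b).

The chain rule for relative entropy gives $\E_i\sum_nD_{ij}(\sigma^n)=\E_i[Y_j-Y_i]+\log(\mu_j/\mu_i)$. Moreover,
\begin{equation}\label{eq:Yi}
\E_iY_i=\mu_i^{-1}\E[-q_\tau(i)\log q_\tau(i)]\le1/\mu_i .
\end{equation}
Lemma~\ref{lem:first} now implies
\[
\sum_i\mu_i\Big(\E_i\sum_n\Delta_i(\sigma^n)+\sum_{j\in J_i}\gamma_{ij}\E_i[Y_j-L]\Big)\le o(L).
\]
For $j\in J_i$, part (b) gives $Y_j\ge L-K$ on $\{\hat a=a(i)\}$. Since $Y_j\ge0$, we get $\E_i(Y_j-L)^-=O(1)$. Parts (c) and (d) follow.
\end{proof}

\begin{lem}\label{lem:tilt}
Let $\sigma$ have finite cost, and let $f$ be an $M$-direction at $(\sigma,j)$, with mixture $\bar\sigma$ and $z=\log(\bar\sigma/\sigma_j)$. Put $H=H(\bar\sigma,\sigma_j)$.
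\begin{enumerate}
\item[(a)] $H\le D(\bar\sigma\|\sigma_j)\le K_0C(\sigma)$ and $\sum_s\sigma_j(z^+)^2\le KH$.
\item[(b)] For $|t|\le\frac12$, $\kappa'(t)^2+\kappa''(t)\le KH$. For $|t|\le\frac14$, $\sum_s\sigma_j(e^{-tf-\kappa(t)}-1)^2\le Kt^2H$.
\item[(c)] Suppose that $(\epsilon,M,\bar t)$ are as in Definition~\ref{def:smooth}. Then $\sum_s\bar\sigma(z-M)^+\le\epsilon C(\sigma)$. For $F=C$, and for $F=\Delta_x$ with $x\ne j$,
\[
F(\sigma[tf])\le F(\sigma)+|t|\big(F(\sigma)/\bar t+2\epsilon C(\sigma)\big)\qquad(|t|\le\bar t).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The bound on $D$ follows from its convexity. We have $2H=\sum_s\sigma_j(e^{z/2}-1)^2$, and both $(z^+)^2$ and $f^2e^{|f|/2}$ are at most $K(e^{z/2}-1)^2$. This proves (a). It also gives $\kappa(t)\ge t\kappa'(0)\ge-K$ for $|t|\le\frac12$, and hence
\[
\kappa'(t)^2+\kappa''(t)=\sum_s\sigma_jf^2e^{-tf-\kappa(t)}\le KH.
\]
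The last sum in (b) equals $e^{\kappa(2t)-2\kappa(t)}-1$, so (b) follows.

The first claim in (c) holds because $u\mapsto u(\log(u/v)-M)^+$ is convex. For $x\ne j$, the tilt changes $D_{xj}$ by $t\sum_s\sigma_xf+\kappa(t)$, a convex function of $t$, and it changes no other $D_{xy}$. So for each choice of $F$ there is $b'$ such that
\[
0\le F(\sigma[tf])\le F(\sigma)+b't+\epsilon|t|C(\sigma)\qquad(|t|\le\bar t).
\]
Taking $t=\pm\bar t$ gives $|b'|\le F(\sigma)/\bar t+\epsilon C(\sigma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

We work with the strategies of Lemma~\ref{lem:regular}. Fix a state $j$ and a nonempty set $I\subset X\setminus\{j\}$. Define
\[
\bar\sigma^n=\sum_{i\in I}\frac{q_n(i)}{q_n(I)}\sigma^n_i,\qquad
z_n=\log\frac{\bar\sigma^n}{\sigma^n_j},\qquad
H_n=H(\bar\sigma^n,\sigma^n_j),\qquad
Z_n=\log\frac{q_n(I)}{q_n(j)}.
\]
Under $\PP_I$, the signal at step $n$ has conditional law $\bar\sigma^n$. The increment $Z_{n+1}-Z_n$ is $z_n$ evaluated at that signal, and $e^{-Z_n}$ is a $\PP_I$-martingale. The next lemma is the main step.

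\begin{lem}\label{lem:foc}
Let $C$ be smooth. Suppose that, for each fixed $\eta\in(0,\frac12)$,
\begin{equation}\label{eq:window}
\E_I\sum_n1\{q_n(I)<1-\eta\}\,D(\bar\sigma^n\|\sigma^n_j)=o(L).
\end{equation}
Then $\sum_{i\in I}\mu_i\E_iR_j\to\sum_{i\in I}\mu_i\gamma_{ij}$.
\end{lem}

\begin{proof}
\emph{Step 1: the perturbation.} Let $\eta=\eta_\lambda\to0$ so slowly that \eqref{eq:window} still holds. By Lemma~\ref{lem:regular}(c), we can then let $\epsilon=\epsilon_\lambda\to0$ so slowly that the associated $(M,\bar t)$ of Definition~\ref{def:smooth} satisfy
\begin{equation}\label{eq:slow}
\frac1{\bar t}\Big(\frac1L+\sqrt\eta+\frac1L\max_x\E_x\sum_n\Delta_x(\sigma^n)\Big)\to0 .
\end{equation}
Fix $h\in[-1,1]$ and put $t=h/L$. Let
\[
g(z)=\frac{z}{1-e^{-z}}-1,\qquad g(0)=0 .
\]
Then $g>-1$, $0\le g'\le1$, and
\begin{equation}\label{eq:g}
g(z)=z+g(-z),\qquad(1-e^{-z})g(z)=z-1+e^{-z}.
\end{equation}
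The function $f_n=g(\min(z_n,M,3L))$ is an $M$-direction at $(\sigma^n,j)$. Let $\kappa_n$ be its normalizer. Let $d_n=tf_n+\kappa_n(t)$, evaluated at the realized signal, and let $w_n=1\{q_n(I)\ge1-\eta\}$.

Set $S_0=0$. If $w_n=1$ and $|S_n|\le3$, replace $\sigma^n$ by $\sigma^n[tf_n]$ and set $S_{n+1}=S_n+d_n$. Otherwise keep $\sigma^n$ and set $S_{n+1}=S_n$. In every other respect, respond to the signals as the original strategy does. All processes remain the functions of the signal history defined by the original strategy, and all expectations below refer to that strategy.

By Lemma~\ref{lem:tilt}(b), $|d_n|\le4$ for large $L$, so $|S_n|\le7$. Write $S=S_\tau$. In states other than $j$, the law of the history is unchanged. In state $j$, the new law has density process $e^{-S_n}$ with respect to the old one. Since this is bounded, the new strategy stops almost surely.

Let $\mathcal E$ be the event that $w_n=1$ for some $n<\tau$. Off $\mathcal E$ we have $S=0$. Evaluating the posterior at the first such $n$ gives
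\begin{equation}\label{eq:enter}
\PP_x(\mathcal E)\le\eta/\mu_x\qquad(x\notin I).
\end{equation}

\emph{Step 2: the shift is almost deterministic.} We claim that, for each $\delta\in(0,\frac12)$,
\begin{equation}\label{eq:shift}
\PP_I\big(|Y_j/L-1|\le\delta,\ |S-h|>2\delta\big)\to0 .
\end{equation}
The second identity in \eqref{eq:g} gives $\sum_s(\bar\sigma^n-\sigma^n_j)g(z_n)=\sum_s\bar\sigma^nz_n$. Combined with the first, it gives $\sum_s\sigma_j^ng(z_n)=\sum_s\bar\sigma^ng(-z_n)$. Put
\[
\xi_n=g(-z_n)-\sum_s\bar\sigma^ng(-z_n),\qquad e_n=g(z_n)-f_n.
\]
Expanding $\kappa_n$ by Lemma~\ref{lem:tilt}(b), we obtain
\begin{equation}\label{eq:decomp}
d_n-tz_n=t\xi_n-te_n+t\sum_s\sigma^n_je_n+O(t^2H_n).
\end{equation}

Under $\PP_I$, the $\xi_n$ are martingale differences. Their conditional variances are at most $KH_n\le KC(\sigma^n)$, because $g(-z)^2\le K(1-e^{-z/2})^2$. As $\E_IT=O(L)$, Doob's inequality shows that $\sup_n|t\sum_{k<n}w_k\xi_k|\to0$ in probability.

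Next, $0\le e_n\le(z_n-M)^++(z_n-3L)^+$. Lemma~\ref{lem:tilt}(a) and (c) give $\sum_s\sigma^n_je_n\le(\epsilon+K/L)C(\sigma^n)$. Let $\mathcal G=\{\sup_nZ_n\le2L\}$. If $w_n=1$, then $Z_n\ge0$, so on $\mathcal G$ the realized $z_n$ is at most $2L$. The realized $e_n$ is then at most $(z_n-M)^+$, which has conditional mean at most $\epsilon C(\sigma^n)$. Consider the absolute values of the last three terms of \eqref{eq:decomp}, summed over the steps with $w_n=1$. Their expectation on $\mathcal G$ is at most $K(\epsilon+1/L)\E_IT/L\to0$.

For the remaining steps, let $N_n=\sum_{k<n}(1-w_k)z_k$. Under $\PP_I$, $N_n$ is a submartingale and $e^{-N_n}$ is a martingale. So $N_n-1+e^{-N_n}$ is a nonnegative submartingale, and its mean is $o(L)$ uniformly in $n$ by \eqref{eq:window}. It is at least $|N_n|-1$. Doob's inequality gives $\sup_n|tN_n|\to0$ in probability.

Together these bounds give
\[
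1_{\mathcal G}\,\sup_n\Big|\sum_{k<n}w_kd_k-tZ_n\Big|\to0\quad\text{in $\PP_I$-probability}.
\]
Also $\PP_I(\inf_nZ_n<-L)\to0$. Hence on $\mathcal G$, apart from an event of vanishing probability, $|S_n|$ never exceeds $3$ and $S=hZ_\tau/L+o(1)$. Now $Z_\tau=Y_j+\log q_\tau(I)$, and the last term is bounded in probability by \eqref{eq:Yi}. This proves \eqref{eq:shift} on $\mathcal G$. Off $\mathcal G$, the inequality $Y_j\le\frac32L$ requires $Z_n$ to fall by $L/2$ after first exceeding $2L$. By the maximal inequality for $e^{-Z_n}$, this has probability at most $e^{-L/2}$. The claim follows.

\emph{Step 3: the cost in a state $x\ne j$.} At a tilted step, the cost changes by $\gamma_{xj}$ times the conditional $\PP_x$-mean of $d_n$, plus the change in $\Delta_x$. Sum over a finite horizon and pass to the limit, using the boundedness of $S_n$. By Lemma~\ref{lem:tilt}(c) and \eqref{eq:slow}, the expected total cost rises by at most
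\[
\gamma_{xj}\E_xS+\frac1L\Big(\frac1{\bar t}\,\E_x\sum_n\Delta_x(\sigma^n)+2\epsilon\,\E_xT\Big)=\gamma_{xj}\E_xS+o(1).
\]
If $x\notin I$, then $\E_xS\to0$ by \eqref{eq:enter}. If $x\in I$ and $\gamma_{xj}>0$, then $\E_xS\to h$ by \eqref{eq:shift} and Lemma~\ref{lem:regular}(d).

\emph{Step 4: the cost in state $j$.} When $w_n=1$, we have $q_n(j)\le\sqrt{2\eta\,q_n(j)q_n(I)}$. So \eqref{eq:hell} gives $\E_j\sum_nw_nH_n\le K\sqrt\eta$. The process $e^{-S_n}$ is a bounded $\PP_j$-martingale. Summing its conditional variances with Lemma~\ref{lem:tilt}(b) gives
\[
\E_j(e^{-S}-1)^2\le Kt^2\,\E_j\sum_nw_nH_n\le K\sqrt\eta/L^2 .
\]
By Lemma~\ref{lem:tilt}(c), the expected cost in state $j$ rises by at most
\[
\E_j[(e^{-S}-1)T]+\frac{e^7}{L}\Big(\frac1{\bar t}+2\epsilon\Big)\E_j[T;\mathcal E]
\le K\eta^{1/4}+K\sqrt\eta\Big(\frac1{\bar t}+2\epsilon\Big)=o(1).
\]
Here we used the Cauchy--Schwarz inequality, Lemma~\ref{lem:regular}(a), \eqref{eq:enter} and \eqref{eq:slow}.

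\emph{Step 5: the loss.} Only the loss in state $j$ changes. Its contribution to the risk changes by
\[
\mu_j\E_j[\lambda\ell(\hat a,j)(e^{-S}-1)]=\E[R_j(e^{-S}-1)]=\sum_x\mu_x\E_x[R_j(e^{-S}-1)].
\]
Both $R_j$ and $S$ are bounded, so the terms with $x\notin I$ vanish by \eqref{eq:enter}. If $R_j>0$, then $Y_j\ge L-K$ and $R_j\le Ke^{L-Y_j}$. Thus $R_j\to0$ uniformly on $\{|Y_j/L-1|>\delta\}$ for each $\delta>0$. By \eqref{eq:shift}, the change in loss is $(e^{-h}-1)\sum_{i\in I}\mu_i\E_iR_j+o(1)$.

The perturbation cannot lower the risk by more than $o(1)$. Therefore
\[
h\sum_{i\in I}\mu_i\gamma_{ij}+(e^{-h}-1)\sum_{i\in I}\mu_i\E_iR_j\ge-o(1).
\]
Let $\lambda\to\infty$, and then let $h\to0$ from each side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
(i) Fix $a\ne a(j)$ and let $I=\{i:a(i)=a\}$. If $I$ is empty, Lemma~\ref{lem:regular}(b) shows that $a$ is never taken when $\lambda$ is large, as required. Otherwise, the left side of \eqref{eq:window} is at most
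\[
\frac K\eta\sum_{i\in I,\,k\notin I}\E\sum_nq_n(i)q_n(k)C(\sigma^n)
\le\frac K{\eta\theta}\sum_{i\in I,\,k\notin I}\E\sum_nq_n(i)q_n(k)(\Delta_i+\Delta_k+H_{ik})(\sigma^n).
\]
This is $o(L)$ by Lemma~\ref{lem:regular}(c) and \eqref{eq:hell}, so Lemma~\ref{lem:foc} applies. By Lemma~\ref{lem:regular}(b), $\sum_{i\in I}\mu_i\E_iR_j=\E[R_j;\hat a=a]+o(1)=m_\lambda(a,j)+o(1)$.

(ii) Let $I=X\setminus\{j\}$. Fix $\epsilon>0$ and a finite $M$ for it. There is a constant $K_M$ such that
\[
z-1+e^{-z}\le K_M(1-e^{-z/2})^2+(z-M)^+\qquad(z\in\R).
\]
Averaging under $\bar\sigma^n$ gives $D(\bar\sigma^n\|\sigma^n_j)\le2K_MH_n+\epsilon C(\sigma^n)$. By \eqref{eq:hell}, $\E_I\sum_n1\{q_n(j)>\eta\}H_n\le K/\eta$. Since $\E_IT=O(L)$ and $\epsilon$ is arbitrary, \eqref{eq:window} holds. Finally, $\E_jR_j\to0$ by Lemma~\ref{lem:regular}(b), so $\sum_{i\in I}\mu_i\E_iR_j=\sum_{a\ne a(j)}m_\lambda(a,j)+o(1)$.
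\end{proof}

\subsection{Proof of Proposition~\ref{prop:examples}}

\begin{proof}
Let $\kl(u,v)=u\log(u/v)-u+v$. The LLR cost has the separable form in (ii), with $\psi=\sum\beta_{xy}\kl(r_x,r_y)$. The term for the largest and smallest coordinates shows that it also satisfies $\psi\ge c|r|\min(\omega,\omega^2)$. As $\kl(r_x,r_y)\le K|r|\min(\omega,\omega^2)$, Assumption~\ref{ass:1} holds in both cases.

\emph{Smoothness.} In (i), take $M=\infty$. In (ii), the last growth condition gives Definition~\ref{def:smooth}(a) for a large finite $M$. Let $f$ be an $M$-direction, with $z$ and $H$ as in Lemma~\ref{lem:tilt}. Let $r$ and $r^t$ be the vectors of probabilities of a signal under $\sigma$ and $\sigma[tf]$. Then $|f|\le\omega(r)$ and
\[
\frac{d^2}{dt^2}\psi(r^t)=(f+\kappa'(t))^2\,\partial_j^2\psi(r^t)-\kappa''(t)\,\partial_j\psi(r^t).
\]
We claim that, for $|t|\le\frac14$, this is bounded in absolute value by
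\begin{equation}\label{eq:second}
K_M\big(\min(1,\omega(r)^2)+H\big)\big(\psi(r)+|r|\big).
\end{equation}
In (ii), $|tf+\kappa(t)|\le K_M$. The derivative bound and Gr\"onwall's inequality give $\psi(r^t)+|r^t|\le K_M(\psi(r)+|r|)$, and the claim follows from Lemma~\ref{lem:tilt}(b). In (i), direct differentiation gives $|\partial_j\psi|\le K|r|(1+\omega)$ and $|\partial_j^2\psi|\le Kr_j(1+\omega)$. Since $r_je^{z^+}\le|r|$, we have
\[
|r^t|\le K|r|,\qquad f^2r^t_j\le K|r|\min(1,\omega(r)^2),\qquad1+\omega(r^t)\le K(1+\omega(r)).
\]
The claim follows again, because $|r|(1+\omega)\le K(\psi+|r|)$.

We have $\sum_s|r|\le|X|$, $H\le\min(1,K_0C(\sigma))$ and $|r|\min(1,\omega^2)\le\psi/c$. So \eqref{eq:second} sums over the signals to at most $K_MC(\sigma)$, with a larger $K_M$. Taylor's theorem gives Definition~\ref{def:smooth}(b).

\emph{Prices and nondegeneracy in (i).} Take a binary experiment whose first signal has probability $\frac12$ in state $i$, $e^{-n^2}$ in state $j$, and $e^{-n}$ in the other states. Then $D_{ij}\sim n^2/2$, and all other divergences are $O(n)$. Hence every feasible $\gamma_{ij}$ is at most $\beta_{ij}$. As $(\beta_{ij})_{j\in J_i}$ is feasible, it is the solution. For $i\ne k$ we then have $\Delta_i+\Delta_k\ge C$.

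\emph{Nondegeneracy in (ii).} Let $\psi_i=\psi-\sum_j\gamma_{ij}\kl(r_i,r_j)$. The binary experiment whose first signal has probabilities $\delta r$ has waste $\delta\psi_i(r)+O(\delta^2)$. So $\psi_i\ge0$, and its Hessian $Q_i$ at $\one$ is positive semidefinite. By homogeneity, $Q_i\one=0$. It suffices to prove
\[
\psi_i+\psi_k+\tfrac12(\sqrt{r_i}-\sqrt{r_k})^2\ge\theta\psi
\]
for some $\theta>0$. For large $\omega$, this follows from the last growth condition. By homogeneity, compactness and Taylor's theorem at $\one$, it remains to check two statements:
\begin{enumerate}
\item[(1)] $\psi_i(r)+\psi_k(r)>0$ whenever $r_i=r_k=1$ and $r\ne\one$;
\item[(2)] $v^\top(Q_i+Q_k)v>0$ whenever $v_i=v_k=0$ and $v\ne0$.
\end{enumerate}
Both are vacuous with two states.

Let $X=\{i,k,l\}$. If (1) fails, both gradients vanish at $r$. Then $0=\partial(\psi_k-\psi_i)/\partial r_i=-\gamma_{il}\log r_l$, so $\gamma_{il}=0$ and $\psi_i(r)=\psi(r)>0$, a contradiction. If (2) fails, column $l$ of both Hessians vanishes. The $(i,l)$ entry of $Q_k-Q_i$ is $-\gamma_{il}$, so again $\gamma_{il}=0$. The $(l,l)$ entry of $Q_i$ is then $\partial^2\psi(\one)/\partial r_l^2>0$, a contradiction.

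Now suppose that the cross derivatives are negative. If $r$ has coordinates on both sides of $1$, then $\psi(r)>\psi(r\vee\one)+\psi(r\wedge\one)$, while the $\kl$ terms add exactly. So $\psi_i(r)>\psi_i(r\vee\one)+\psi_i(r\wedge\one)\ge0$. If instead $r\ge\one$ or $r\le\one$, then $\partial\psi_i(r)/\partial r_k=\partial\psi(r)/\partial r_k\ne\partial\psi(\one)/\partial r_k=0$. So $r$ does not minimize $\psi_i$, and $\psi_i(r)>0$. This proves (1). The same two cases, applied to the quadratic form of $Q_i$ with $0$ in place of $\one$, prove (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:menu}}

\begin{lem}\label{lem:generic}
For almost every menu, each $\pi^k$ has positive entries and pairwise distinct rows, and the following holds for every $i$, every nonempty $J\subset X\setminus\{i\}$ and every $B\subset\{1,\dots,N\}$.
\begin{enumerate}
\item[(a)] If $|B|<|J|$, then $\one$ is not in the span of the vectors $(D_{ij}(\pi^k))_{j\in J}$, $k\in B$.
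\item[(b)] If $|B|=|J|$, then the vectors $z^k(s)=\big(\log\frac{\pi^k_i(s)}{\pi^k_j(s)}\big)_{j\in J}$, for $k\in B$ and all signals $s$, generate a dense subgroup of $\R^J$.
\end{enumerate}
\end{lem}

\begin{proof}
Draw the rows independently and uniformly. Given the rows for state $i$, the numbers $D_{ij}(\pi^k)$ are independent and have densities. This gives (a).

In (b), the vectors $z^k(1)$ almost surely form a basis, and each has distinct nonzero coordinates. The subgroup fails to be dense only if some $u\ne0$ has an integer inner product with every generator. Given the $z^k(1)$, only countably many $u$ are candidates. Fix one of them and one $k\in B$. Hold fixed the distributions of the signals of $\pi^k$ conditional on not being the first, and vary $p=\pi_i^k(1)$. Then
\[
u\cdot z^k(2)=\text{constant}+\sum_{j\in J}u_j\log\frac{1-p}{1-pe^{-z^k_j(1)}} .
\]
The derivative in $p$ is a rational function with a pole at $e^{z^k_j(1)}$ whenever $u_j\ne0$, so it is not identically zero. Hence $u\cdot z^k(2)$ is an integer for only countably many $p$. Fubini's theorem gives (b).
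\end{proof}

Fix such a menu. Randomization does not lower any infimum below, so we ignore uninformative experiments. Fix $i$ and write $\gamma=(\gamma_{ij})_j$. The dual of \eqref{eq:LP} minimizes $\sum_k\alpha_kc_k$ over $\alpha\ge0$ subject to $\sum_k\alpha_kD_{ij}(\pi^k)\ge1$ for $j\in J_i$. Take an optimal vertex $\alpha$, with support $B$ and set of binding constraints $J$. The vectors $D^k=(D_{ij}(\pi^k))_{j\in J}$, $k\in B$, are linearly independent. By Lemma~\ref{lem:generic}(a), they form a basis of $\R^J$. Complementary slackness gives $\gamma_{ij}=0$ off $J$ and $\Delta_i(\pi^k)=0$ on $B$. Thus $\gamma$ is unique.

Let $Z^j_n$ now denote the accumulated log-likelihood ratio of $i$ against $j$, with $Z^j_0=0$. For nonempty $J'\subset J_i$ and $y\in\R^{J'}$, define
\[
W_{J'}(y)=\inf\ \E_i\Big[T+\sum_{j\in J'}e^{y_j-Z^j_\tau}\Big].
\]
The infimum is over sampling rules that stop almost surely in state $i$, though not necessarily in other states. From here on, $|\cdot|$ is the Euclidean norm.

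\begin{lem}\label{lem:renewal}
There is a constant $v_i$ such that $W_{J_i}(y)-\gamma\cdot y\to v_i$ whenever $L\to\infty$ and $y/L\to\one$.
\end{lem}

\begin{proof}
\emph{Step 1: basic bounds.} Repeating $\pi^1$ until the terminal penalty is at most one gives, as in Lemma~\ref{lem:default},
\begin{equation}\label{eq:Wbound}
W_{J'}(y)\le K(1+\max_jy_j^+).
\end{equation}
It is therefore enough to consider rules whose terminal penalty is bounded by a constant. Using such a rule at $y+h$ gives $W_{J'}(y+h)\le W_{J'}(y)+K(e^{|h|}-1)$. So $W_{J'}$ is Lipschitz.

Let $v(y)=W_J(y)-\gamma\cdot y$ on $\R^J$. Wald's identity gives $\E_iT=\gamma\cdot\E_iZ_\tau+\E_i\sum_n\Delta_i(\sigma^n)$. Hence $v\ge\sum_{j\in J}\inf_u(e^u-\gamma_{ij}u)>-\infty$. Moreover, for every bounded-horizon rule that uses only experiments in $B$,
\begin{equation}\label{eq:sub}
v(y)\le\E_i\,v(y-Z^J_\tau).
\end{equation}

\emph{Step 2: steering.} Call a sequence $w\in\R^J$ \emph{diagonal} if $w/\Lambda\to\one$ for some scalars $\Lambda\to\infty$. Far along such a sequence, there is a rule with $O(\Lambda)$ steps, using only $B$, whose error $\xi=Z^J_\tau-w$ satisfies $\E_ie^{c|\xi|}\le K$ for a fixed $c>0$.

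To construct it, note that $\one=\sum_{k\in B}\alpha_kD^k$ with all $\alpha_k>0$. So for small $\beta>0$, the point $\beta\one$ is interior to the simplex with vertices $0$ and $D^k$, $k\in B$. Use $n_0=\lceil\Lambda/\beta\rceil$ rounds. Eventually a ball of a fixed radius $\delta$ around $w/n_0$ lies in the simplex. Let $\xi_n$ be the evidence accumulated in $n$ rounds, minus $nw/n_0$. In the next round, choose the vertex with the least inner product with $\xi_n$ and run its experiment, where the vertex $0$ means doing nothing. The conditional drift of $\xi_n$ has inner product at most $-\delta|\xi_n|$ with $\xi_n$. Hence $X_n=\sqrt{1+|\xi_n|^2}$ has bounded increments, and its drift is at most $-\delta/2$ outside a bounded set. For small $c$, Taylor's theorem gives $\E_ie^{cX_{n+1}}\le\rho\,\E_ie^{cX_n}+K$ with $\rho<1$. The bound follows.

\emph{Step 3: $v$ has a limit along diagonal sequences.} Steering to $w=y$ in \eqref{eq:sub} bounds the limit points of $v$ along diagonal sequences from above. Let $\bar v$ and $\underline v$ be the largest and smallest such limit points. By diagonalization they are attained, along sequences $y_n$ and $y_n'$ respectively. Passing to a subsequence of $y_n$, assume that $|y'_n|=o(|y_n|)$.

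Choose $r_0$ so that the steering error satisfies $\PP_i(|\xi|\le r_0)\ge\frac12$. Fix $\epsilon>0$. By Lemma~\ref{lem:generic}(b), finitely many integer combinations of the $z^k(s)$ form an $\epsilon$-net of the ball of radius $r_0$. Let $w_0$ be a large integer multiple of the sum of all these generators. Then, for every $|\xi|\le r_0$, the vector $w_0-\xi$ is within $\epsilon$ of a sum of boundedly many generators.

Starting at $y_n$, steer to $w=y_n-y_n'-w_0$, so that the position becomes $y_n'+w_0-\xi$. If $|\xi|\le r_0$, run the experiments that appear in the corresponding sum. The final position is $y_n'+\zeta_n$, where $\sup_n\E_i|\zeta_n|^2<\infty$ and $\PP_i(|\zeta_n|\le\epsilon)\ge p$, for some $p>0$ independent of $n$.

Bounded shifts of $y_n'$ are diagonal and $v$ is Lipschitz, so $\E_i(v(y'_n+\zeta_n)-\bar v)^+\to0$. On $\{|\zeta_n|\le\epsilon\}$ we have $v(y_n'+\zeta_n)\le\underline v+K\epsilon+o(1)$. Thus \eqref{eq:sub} gives
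\[
\bar v\le\bar v-p\,(\bar v-\underline v-K\epsilon)^+ .
\]
Since $\epsilon$ is arbitrary, $\bar v=\underline v$. Call this number $v_i$.

\emph{Step 4: the slack coordinates.} Clearly $W_{J_i}(y)\ge W_J(y_J)$, which gives the lower bound. Write $u'$ for the coordinates outside $J$. Since $\E_ie^{-Z^j_\tau}\le1$ and $W_{J_i}$ is Lipschitz,
\[
W_{J_i}(u,u')\le W_J(u)+\sum_{j\in J_i\setminus J}\big(e^{\min(u'_j,0)}+K(u'_j)^+\big).
\]
Steer to $w=y_J-\sqrt L\,\one$, and let $N_k$ count the uses of $\pi^k$. For every $j$, $Z^j_\tau-\sum_kN_kD_{ij}(\pi^k)$ is a sum of $O(L)$ bounded martingale differences, so its fourth moment is $O(L^2)$. Because the $D^k$ form a basis, $N_k$ equals $\alpha_kL+o(L)$ plus a random error with fourth moment $O(L^2)$. The constraint for $j\in J_i\setminus J$ is slack. So $y_j-Z_\tau^j$ is at most $-cL$ plus such an error, for some $c>0$. The expectation of the last sum above, evaluated at $y-Z_\tau$, therefore vanishes. By Wald's identity,
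\[
W_{J_i}(y)-\gamma\cdot y\le\E_i\,v(\sqrt L\,\one-\xi)+o(1)\to v_i .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:reduce}
Let $y_j=\log\big(\lambda\ell(a(i),j)q(j)/q(i)\big)$ for $j\in J_i$. Then $V_\lambda(q)=W_{J_i}(y)+o(1)$, uniformly over full-support $q$ with $q(i)\ge1-L^{-4}$.
\end{lem}

\begin{proof}
Both sides are $O(L)$. By a change of measure, the expected loss from action $a(i)$ under any strategy is $q(i)\E_i[\sum_je^{y_j-Z^j_\tau};\hat a=a(i)]$.

For the upper bound, follow a rule that attains $W_{J_i}(y)$ within $1/L$. Take $a(i)$ if it stops within $L^3$ steps, and otherwise switch to the default strategy. Sampling before the switch in states other than $i$ contributes $O(L^{-4}L^3)$ to the risk. The switch has probability $O(L^{-2})$ by Markov's inequality, so the default stage contributes $O(1/L)$.

For the lower bound, take a strategy that attains $V_\lambda(q)$ within $1/L$. It has $\PP_i(\hat a\ne a(i))=O(L/\lambda)$. Use it as a sampling rule, and continue with the rule behind \eqref{eq:Wbound} when $\hat a\ne a(i)$. This gives
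\[
W_{J_i}(y)\le\frac{V_\lambda(q)+1/L}{q(i)}+K\,\E_i\big[1+\max_j(y_j-Z^j_\tau)^+;\ \hat a\ne a(i)\big].
\]
We have $y_j\le L+K$ and $\E_i[((Z^j_\tau)^-)^2]\le2\E_ie^{-Z^j_\tau}\le2$. The last term is therefore $o(1)$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:menu}]
Let $n_1=\lceil\sqrt L\rceil$. During the first $n_1$ steps, log-likelihood ratios are $O(\sqrt L)$. Stopping then loses at least $\lambda e^{-K\sqrt L}$, which exceeds the risk of the default strategy. So
\[
V_\lambda(\mu)=\min\ \sum_i\mu_i\E_i\Big[\sum_{n<n_1}C(\sigma^n)+V_\lambda(q_{n_1})\Big],
\]
where the minimum is over rules with exactly $n_1$ steps. Every experiment in the menu distinguishes every pair of states. So for some $\rho<1$, every rule satisfies $\E_i\sqrt{q_n(j)/q_n(i)}\le K\rho^n$ for $j\ne i$. It follows that $\PP_i(q_{n_1}(i)<1-L^{-4})=o(1/L)$. Lemmas~\ref{lem:renewal} and~\ref{lem:reduce} and Wald's identity now give
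\[
V_\lambda(\mu)=\sum_i\mu_i\Big(v_i+\sum_{j\in J_i}\gamma_{ij}\log\frac{\lambda\ell(a(i),j)\mu_j}{\mu_i}\Big)+\min\sum_i\mu_i\E_i\sum_{n<n_1}\Delta_i(\sigma^n)+o(1).
\]
The last minimum is nondecreasing in $n_1$, and it depends on the decision problem only through the sets $J_i$. It is bounded: run at each step an experiment with no waste in the currently most likely state, which is the wrong state with probability at most $K\rho^n$. So it converges, and \eqref{eq:expansion} follows.

Finally, multiply one loss $\ell(a,j)$ by $e^h$. By \eqref{eq:expansion}, the value changes by $hG(a,j)+o(1)$. The objective at a nearly optimal $P_\lambda$ changes by $(e^h-1)m_\lambda(a,j)$. Hence $(e^h-1)m_\lambda(a,j)\ge hG(a,j)-o(1)$ for each fixed $h$. Letting $\lambda\to\infty$ and then $h\to0$ from each side gives the inverse-loss law.
\end{proof}

\end{document}
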